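\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\rt}{rt}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\CP}{\mathfrak{C}_{\mathrm{P}}}
\newcommand{\CS}{\mathfrak{C}_{\mathrm{SC}}}
\newcommand{\Cerny}{\v{C}ern\'{y}}

\title{Synchronization of strongly connected partial DFAs:\\ a short reduction to the complete case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berlinkov, Ferens, Ryzhikov, and Szyku{\l}a proved that if all synchronizing complete DFAs with $n$ states have reset words of length at most $n^k$, then the maximum reset threshold of strongly connected partial DFAs exceeds that of complete DFAs by at most $O(n^{2-2/k})$.
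We give a short elementary proof that removes both the hypothesis and the additive term.
It completes a partial DFA on its own set of states, by letting each letter fall back on a second letter wherever it is undefined.
This preserves the minimal non-zero rank and cannot decrease the reset threshold.
Independently, we give a one-phase proof, with better bounds, of their theorem that the literal automaton of a finite prefix code has a short non-mortal word of logarithmic rank.
\end{abstract}

\section{Introduction}

An observer who sees the input of a deterministic system, but not its state, learns the state once a \emph{reset word} has been read.
If some transitions are undefined, the input gives information in two ways: it can merge two possible states, and it can rule a state out.
This paper concerns the question of whether reset words can be longer in this setting than in the classical one, where only merging occurs.

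\subsection{Synchronizing automata}

Let $\C(n)$ be the largest reset threshold (the length of a shortest reset word) of a synchronizing complete DFA with $n$ states, over any alphabet.
The \Cerny{} conjecture asserts that $\C(n)=(n-1)^2$, the lower bound being due to \Cerny~\cite{Cerny}.
The known upper bounds are cubic \cite{Frankl,Pin,Shitov}; see~\cite{Open} for a recent survey.

Let $\CP(n)$ be the corresponding maximum over strongly connected partial DFAs.
Strong connectivity cannot be dropped, since reset thresholds may then be exponential~\cite{Berlinkov}.
The central theorem of Berlinkov, Ferens, Ryzhikov, and Szyku{\l}a \cite[Theorem~3.16]{BFRS} says that if $\C(n)\le n^k$ for all $n$ and some fixed $2\le k\le 3$, then
\begin{equation}\label{eq:old}
\CP(n)\le \C(n)+O(n^{2-2/k})\le n^k+o(n^k).
\end{equation}
Their proof studies an inseparability equivalence on the states and builds a collecting automaton from a spanning tree of the quotient.
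It then splits into two cases according to the number of equivalence classes, and one case requires a linear algebraic theory of induced automata.
We know of no other proof of~\eqref{eq:old}.
The same authors conjecture that the additive term is unnecessary, and more precisely that $\CP(n)=\C(n)$.

\subsection{Synchronizing codes}

Strongly connected partial DFAs arise as decoders of prefix codes~\cite{BPR}.
The standard decoder of a finite prefix code is its \emph{literal automaton}.
For maximal codes this automaton is complete and has a short word of logarithmic rank, which leads to a reset threshold of $O(n\log^3 n)$ in the synchronizing case \cite{BS,BP}.
For such codes, Chadha~\cite{Chadha} has recently proved a bound quadratic in the height $h$ of the automaton.

For an arbitrary finite prefix code with at least two words, \cite[Theorem~3.18]{BFRS} provides a non-mortal word of length at most $2h$ and rank at most $\lceil\log_2 hn\rceil+\lceil\log_2 h\rceil$.
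That word is built in two phases, using a filtering algorithm, a pigeonhole argument, and a separate halving procedure.

\subsection{Our contribution and organization of the paper}

Our main result is that $\CP(n)\le\C(n)$ for all $n$, unconditionally (Theorem~\ref{thm:main}).
This contains~\eqref{eq:old}.
The proof uses one construction, the \emph{fallback automaton}, and two short lemmas, all given in Section~\ref{sec:fallback}.
It relies on no outside result and needs no equivalence on states, linear algebra, or length estimates.

Two ingredients have earlier sources.
The fallback automaton extends the fixing automaton of~\cite{BFRS}, and Lemma~\ref{lem:simulation} adapts their Lemma~3.4.
The comparison of images of minimal rank in Lemma~\ref{lem:all} follows an idea from the road coloring problem: Trahtman~\cite{Trahtman} obtains a stable pair from two such images that differ in one state.
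What is new is the use of a second letter as a fallback, and the observation that this alone preserves the minimal rank.

Section~\ref{sec:consequences} lists consequences for the rank conjecture and for algorithms.
Section~\ref{sec:literal}, which is not needed for the main result, treats prefix codes.
There a single greedy procedure gives a word of length at most $h+1$ and rank at most $\log_2((h+1)n)$ (Theorem~\ref{thm:literal}).

\section{Preliminaries}

A \emph{partial DFA} $\A=(Q,\Sigma,\delta)$ has a finite non-empty set of states $Q$, a finite non-empty alphabet $\Sigma$, and a partial transition function $\delta\colon Q\times\Sigma\rightharpoonup Q$.
It is \emph{complete} if $\delta$ is total.
We put $n=|Q|$ and write $\varepsilon$ for the empty word.
If there is a path from $q$ labeled by $w$, we say that $w$ is \emph{defined at} $q$ and denote the end of the path by $q\cdot w$.
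For $S\subseteq Q$, the set $S\cdot w$ consists of the states $q\cdot w$ with $q\in S$ and $w$ defined at $q$.
The DFA is \emph{strongly connected} if there is a path from every state to every state.

The \emph{rank} of $w$ is $|Q\cdot w|$.
A word is \emph{non-mortal} if its rank is positive, and \emph{reset} if its rank is $1$.
The \emph{minimal rank} of $\A$ is the least rank of a non-mortal word, and $\A$ is \emph{synchronizing} if this equals $1$.
For $s$ at least the minimal rank, $\rt(\A,s)$ is the least length of a non-mortal word of rank at most $s$.
The \emph{reset threshold} is $\rt(\A)=\rt(\A,1)$.

\section{Upper bounds}

\subsection{Fallback automaton}\label{sec:fallback}

Each letter of the following complete DFA is an instruction of the form ``apply $a$; failing that, apply $b$; failing that, stay''.

\begin{definition}[Fallback automaton]
The \emph{fallback automaton} of a partial DFA $\A=(Q,\Sigma,\delta)$ is the complete DFA $\B$ with the set of states $Q$ and a letter $[a,b]$ for every $(a,b)\in\Sigma\times\Sigma$, acting by
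\[
q\cdot[a,b]=
\begin{cases}
q\cdot a & \text{if $a$ is defined at $q$,}\\
q\cdot b & \text{if $a$ is undefined and $b$ is defined at $q$,}\\
q & \text{otherwise.}
\end{cases}
\]
\end{definition}

We denote words of $\A$ by lowercase letters and words of $\B$ by $V,W,Z$.
We abbreviate $[b,b]$ to $\hat b$, and for $v=b_1\cdots b_m$ we put $\hat v=\hat b_1\cdots\hat b_m$.
Then $q\cdot\hat v=q\cdot v$ whenever $v$ is defined at $q$.
In particular, $\B$ is strongly connected if $\A$ is.

For example, let $Q=\mathbb{Z}_n$ with $n\ge2$, let $a$ add $1$, and let $b$ be undefined at $0$ and fix all other states.
The word $b(ab)^{n-2}$ is reset.
The letters $\hat a$ and $\hat b$, which form the fixing automaton of~\cite{BFRS}, are permutations and cannot synchronize anything.
However, $[b,a]$ sends $0$ to $1$ and fixes the rest, so together with $\hat a$ it forms the \Cerny{} automaton.

The first lemma says that $\B$ never reaches a small rank faster than $\A$.

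\begin{lemma}\label{lem:simulation}
For every word $W$ of $\B$, there is a word $w$ of $\A$ with $|w|\le|W|$ and $\emptyset\ne Q\cdot w\subseteq Q\cdot W$.
\end{lemma}
\begin{proof}
We use induction on $|W|$, taking $w=\varepsilon$ for $W=\varepsilon$.
Suppose that $S=Q\cdot w$ is a non-empty subset of $Q\cdot W$, and append a letter $[a,b]$ to $W$.
Let $x$ be the first word in the list $a,b,\varepsilon$ with $S\cdot x\ne\emptyset$.
The letters before $x$ in the list are undefined on all of $S$, so $q\cdot[a,b]=q\cdot x$ for every $q\in S$ at which $x$ is defined.
Hence $\emptyset\ne Q\cdot wx=S\cdot x\subseteq S\cdot[a,b]\subseteq Q\cdot W[a,b]$.
\end{proof}

The second lemma says that, once $\B$ has reached its minimal rank, undefined transitions cannot be used to rule out only some of the remaining states.

\begin{lemma}\label{lem:all}
Let $\A$ be strongly connected, let $Z$ be a word of minimal rank in $\B$, and let $R=Q\cdot Z$.
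Then every word of $\A$ is defined either at all states of $R$ or at none of them.
\end{lemma}
\begin{proof}
Suppose that $ua$, with $a\in\Sigma$, is a shortest counterexample.
Then $u$ is defined on all of $R$, and $K=R\cdot u=Q\cdot Z\hat u$ splits into two non-empty parts: the set $D$ where $a$ is defined and the set $U$ where it is undefined.

For every word $W$ of $\B$, the set $K\cdot WZ=Q\cdot Z\hat uWZ$ lies in $R$, and it has at least $|R|$ elements because the rank of $Z$ is minimal.
Since $|K|\le|R|$, the word $WZ$ maps $K$ bijectively onto $R$.

Take $W=[a,b]V$, where $b\in\Sigma$ and the word $V$ are arbitrary.
The letter $[a,b]$ acts as $a$ on $D$ and as $\hat b$ on $U$.
The images of $D$ and $U$ under $WZ$ partition $R$, so
\[
U\cdot\hat b\,VZ=R\setminus\bigl((D\cdot a)\cdot VZ\bigr).
\]
The right-hand side does not depend on $b$.
For $b=a$, the left-hand side is $U\cdot VZ$, because $\hat a$ fixes every state of $U$.
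Therefore
\[
U\cdot\hat b\,VZ=U\cdot VZ\qquad\text{for all $b$ and $V$.}
\]
Deleting the first letter repeatedly, we get $U\cdot\hat vZ=U\cdot Z$ for all $v\in\Sigma^*$.
By strong connectivity, the sets $U\cdot\hat v$ cover $Q$.
Thus $U\cdot Z=Q\cdot Z=R$, which is impossible since $|U|<|K|\le|R|$.
\end{proof}

\begin{theorem}\label{thm:reduction}
A strongly connected partial DFA $\A$ and its fallback automaton $\B$ have the same minimal rank $r$, and $\rt(\A,s)\le\rt(\B,s)$ for all $s\ge r$.
\end{theorem}
\begin{proof}
Let $r$ be the minimal rank of $\B$, and let $Z$ and $R$ be as in Lemma~\ref{lem:all}.
Let $w$ be a non-mortal word of $\A$.
By strong connectivity, there is a word $u$ such that $uw$ is defined at some state of $R$, and hence on all of $R$ by Lemma~\ref{lem:all}.
So $Q\cdot w$ contains $R\cdot uw=Q\cdot Z\hat u\hat w$, which has at least $r$ elements.
Conversely, Lemma~\ref{lem:simulation} turns every word of $\B$ into a non-mortal word of $\A$ of no greater rank and no greater length.
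\end{proof}

\subsection{The \Cerny{} conjecture}

Let $\CS(n)$ be the largest reset threshold of a synchronizing strongly connected complete DFA with $n$ states.

\begin{theorem}\label{thm:main}
For every $n$, we have $\CP(n)=\CS(n)\le\C(n)$.
\end{theorem}
\begin{proof}
Let $\A$ be a synchronizing strongly connected partial DFA with $n$ states.
Its fallback automaton $\B$ is complete, is strongly connected, and has $n$ states.
By Theorem~\ref{thm:reduction}, $\B$ is synchronizing and $\rt(\A)\le\rt(\B)\le\CS(n)$.
Thus $\CP(n)\le\CS(n)$.
The inequalities $\CS(n)\le\CP(n)$ and $\CS(n)\le\C(n)$ hold by definition.
\end{proof}

This proves~\eqref{eq:old} with the additive term equal to zero.
In particular, the \Cerny{} conjecture implies $\CP(n)=(n-1)^2$, as the \Cerny{} automata are strongly connected.
What remains of the conjectured equality $\CP(n)=\C(n)$ concerns complete DFAs only: it asks whether $\C(n)$ is always attained by a strongly connected one.
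We do not address this question.

\subsection{Rank conjecture and algorithmic aspects}\label{sec:consequences}

The rank conjecture asserts that $\rt(\A,r)\le(n-r)^2$, where $r$ is the minimal rank of $\A$.
By Theorem~\ref{thm:reduction}, if it holds for strongly connected complete DFAs, then it holds for strongly connected partial DFAs, and so does any other bound in terms of $n$ and $r$ alone.
The transfer of the rank conjecture in \cite[Theorem~3.8]{BFRS} goes through the fixing automaton, which has the separate advantage of preserving the Eulerian property.

The fallback automaton can be written down in $O(|\Sigma|^2n)$ time, and the proof of Lemma~\ref{lem:simulation} converts its reset words to reset words of $\A$ letter by letter.
For a fixed alphabet, deciding synchronizability thus reduces to the complete case in linear time.
The price is that the alphabet is squared.
This does not affect Theorem~\ref{thm:main}, but for large alphabets the $O(|\Sigma|\,n\log n)$ reduction of \cite[Theorem~3.13]{BFRS}, which adds only one letter, is faster.

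\subsection{The literal automaton of a finite prefix code}\label{sec:literal}

A \emph{prefix code} is a non-empty set $X\subseteq\Sigma^+$ in which no word is a proper prefix of another.
For finite $X$, the states of the \emph{literal automaton} $\A_X$ are the proper prefixes of the words of $X$.
For a state $q$ and a letter $c$, we have $q\cdot c=qc$ if $qc$ is a state and $q\cdot c=\varepsilon$ if $qc\in X$; otherwise $q\cdot c$ is undefined.
This DFA is strongly connected, and some letter is defined at every state.
Its \emph{height} $h$ is the greatest length of a state.
We assume $h\ge1$, since otherwise there is just one state.

As in~\cite{BFRS}, we use the first state at which the code branches.
Their two phases are replaced by the familiar rule of descending into the lighter of two subtrees.

\begin{theorem}\label{thm:literal}
If $X$ is a finite prefix code with at least two words, then $\A_X$ has a non-mortal word of length at most $h+1$ and rank at most $\log_2((h+1)n)$.
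Such a word can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $p$ be the longest common prefix of the words of $X$.
It is a state at which two distinct letters $a,b$ are defined.
Call a state \emph{low} if it has $p$ as a proper prefix.
The other states are the prefixes of $p$, and at each proper prefix of $p$ the only transition leads to the next prefix of $p$.
A path from a low state cannot avoid $\varepsilon$ for more than $h-|p|$ steps, and a path from a prefix of $p$ reaches $p$ within $|p|$ steps.
Hence every path of length $h$ visits $p$, possibly at an endpoint.

\emph{Weights.}
For a word $y$, let $m(y)$ be the number of states having $y$ as a prefix.
Put $\mu(q)=1+m(q)$ for low $q$ and $\mu(q)=1$ for the other states, and let $\mu(S)=\sum_{q\in S}\mu(q)$.
Giving weight $0$ to an undefined result, we have
\begin{equation}\label{eq:weight}
\mu(q\cdot c)+\mu(q\cdot d)\le\mu(q)\qquad\text{for all $q\ne p$ and distinct letters $c,d$.}
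\end{equation}
Indeed, if $q$ is a proper prefix of $p$, its only transition leads to a state of weight $1$.
If $q$ is low, the left-hand side is at most $2+m(qc)+m(qd)\le1+m(q)$.
Moreover, each of the $n-1$ non-empty states has at most $h$ low prefixes, so
\[
\mu(Q)+1\le n+h(n-1)+1\le(h+1)n.
\]

\emph{Construction.}
Start with $S_0=Q$.
While $S_i\ne\emptyset$, choose a letter $c_i$ as follows and put $S_{i+1}=(S_i\setminus\{p\})\cdot c_i$.
\begin{itemize}
\item If $p\notin S_i$, take any letter defined at some state of $S_i$.
By~\eqref{eq:weight}, $\mu(S_{i+1})\le\mu(S_i)$.
\item If $p\in S_i$, call step $i$ \emph{branching}, and take $c_i\in\{a,b\}$ minimizing $\mu(S_{i+1})$.
By~\eqref{eq:weight}, $\mu(S_{i+1})\le(\mu(S_i)-1)/2$, that is, $\mu(S_{i+1})+1\le(\mu(S_i)+1)/2$.
\end{itemize}
Thus there are at most $\log_2((h+1)n)$ branching steps.

\emph{Length and rank.}
The set $S_i$ consists of the ends of the paths labeled $c_0\cdots c_{i-1}$ that avoid $p$ at times $0,\dots,i-1$.
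So the construction stops with a word $w=c_0\cdots c_t$, where $t\le h$.
This word is non-mortal, because $c_t$ is defined at a state of $S_t\subseteq Q\cdot c_0\cdots c_{t-1}$.
Since $S_{t+1}=\emptyset$, every path labeled $w$ visits $p$ for the first time at some time $i\le t$.
Then step $i$ is branching, and the path ends at $p\cdot c_i\cdots c_t$.
Hence the rank of $w$ is at most the number of branching steps.
The weights and each of the at most $h+1$ steps are computable in polynomial time.
\end{proof}

For $h\ge2$ we have $h+1\le2h$ and $h+1\le h^2$, so this implies the bounds of \cite[Theorem~3.18]{BFRS}.
For $h=1$, their rank bound is $\lceil\log_2n\rceil$, and a single letter meets it.
Indeed, $Q\cdot c\subseteq\{\varepsilon,c\}$ for every letter $c$, which suffices for $n\ge3$.
If $Q=\{\varepsilon,c\}$, then some codeword ends in a letter other than $c$, and that letter is reset.

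For completeness, we deduce the bound on the reset threshold from \cite[Corollary~3.19]{BFRS}.
This last step is the induced automaton argument of \cite{BFRS,BS} in condensed form.

\begin{corollary}
A synchronizing literal automaton with $n$ states has reset threshold $O(n\log^3n)$, and $O(n\log^2n)$ if the \Cerny{} conjecture holds.
\end{corollary}
\begin{proof}
If $|X|=1$, the automaton is a cycle and words act injectively.
A non-mortal word longer than $n$ is then defined at the same states as its prefix of length $n$, so the reset threshold is at most $n$.
Otherwise, take $w$ from Theorem~\ref{thm:literal} and put $R=Q\cdot w$.
Then $|w|\le n$ and $|R|\le2\log_2n$.
Let $\I$ be the partial DFA on $R$ whose letters are the words $uw$ with $|u|\le n-1$.

Let $M_u$ be the linear map of $\mathbb{R}^Q$ induced by $u$, with undefined transitions giving $0$, and let $\chi_S$ be the characteristic vector of a non-empty set $S\subseteq R$.
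As $\A_X$ is synchronizing and strongly connected, the vectors $\chi_SM_u$ include a positive multiple of every unit vector.
Their span over $|u|\le i$ grows strictly with $i$ until it stabilizes, so the words with $|u|\le n-1$ already give all of $\mathbb{R}^Q$.
Hence the vectors $\chi_SM_x$, with $x$ a letter of $\I$, span $\mathbb{R}^R$.

Taking singletons for $S$ shows that $\I$ is strongly connected.
Now take $S=R\cdot z$, where $z$ is a word of minimal rank in $\I$.
For each letter $x$ of $\I$, the set $S\cdot xz$ is empty or equal to $S$, so $\chi_SM_xM_z$ is $0$ or $\chi_S$.
These vectors span $\mathbb{R}^RM_z=\mathbb{R}^S$, so $|S|=1$ and $\I$ is synchronizing.
Following $w$ by a shortest reset word of $\I$ and using Theorem~\ref{thm:main}, we obtain $\rt(\A_X)\le n+(2n-1)\,\C(|R|)$.
It remains to apply the bound $\C(r)\le(r^3-r)/6$ of Pin and Frankl \cite{Frankl,Pin}, or the \Cerny{} conjecture.
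\end{proof}

\end{document}
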